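# Sharp Hölder estimates for Maxwell's equations: optimal frequency dependence and boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti proved that time-harmonic electromagnetic fields in a $C^{1,1}$ domain with $C^\alpha$ coefficients are $C^\alpha$ for $\alpha\le 1/2$, with a constant that depends on the frequency $\omega$ in an unspecified way. We determine the optimal dependence on $\omega$ for passive media. In particular, source-free fields satisfy
$$\|(E,H)\|_{L^\infty}\le C\omega^{\frac{3-\alpha}2}\|(E,H)\|_{L^2},\qquad [(E,H)]_{\alpha}\le C\omega^{\frac{3+\alpha}2}\|(E,H)\|_{L^2}.$$
The result holds up to the boundary of any bounded $C^{1,\alpha}$ domain, for every $0<\alpha<1$. The medium may be bianisotropic, absorbing, and discontinuous across $C^{1,\alpha}$ interfaces. Every power of $\omega$ in the main estimate is sharp, and passivity cannot be dropped. Among $C^1$ domains, the $C^{1,\alpha}$ condition is necessary.

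## 1. Introduction

### 1.1 Setting

Fix $0<\alpha<1$. Let $\Omega\subset\mathbb R^3$ be a bounded $C^{1,\alpha}$ domain with outer normal $\nu$. Let $\Gamma\subset\Omega$ be a finite, possibly empty, union of disjoint compact embedded $C^{1,\alpha}$ surfaces without boundary.

We write $[g]_\alpha$ for the largest of the $\alpha$-Hölder seminorms of $g$ on the components of $\Omega\setminus\Gamma$. We set
$$\|g\|_{\alpha,\lambda}=\|g\|_\infty+\lambda^{-\alpha}[g]_\alpha\quad(\lambda\ge1),\qquad \|g\|_{C^\alpha}=\|g\|_{\alpha,1}.$$
If $\Gamma=\emptyset$, then $C^\alpha$ is the usual space $C^{0,\alpha}(\overline\Omega)$.

Consider Maxwell's equations
$$\operatorname{curl}H=i\omega(\varepsilon E+\xi H)+J_e,\qquad \operatorname{curl}E=-i\omega(\zeta E+\mu H)+J_m .$$
The anisotropic case is $\xi=\zeta=0$. Put
$$u=(E,H),\quad Lu=(-i\operatorname{curl}H,\ i\operatorname{curl}E),\quad M=\begin{pmatrix}\varepsilon&\xi\\ \zeta&\mu\end{pmatrix},\quad f=(-iJ_e,\ iJ_m).$$
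We study solutions $u\in H(\operatorname{curl},\Omega)^2$ of
$$Lu=\omega Mu+f\ \text{ in }\Omega,\qquad E\times\nu=0\ \text{ on }\partial\Omega. \tag{1}$$

The boundary condition $E\times\nu=G\times\nu$, with $G,\operatorname{curl}G\in C^\alpha$, reduces to this one. Indeed, with $\mathbf G=(G,0)$, the field $u-\mathbf G$ solves (1) with source $f+\omega M\mathbf G-L\mathbf G$.

Matrices carry the operator norm. We write $\operatorname{Re}M=(M+M^*)/2$ and $\operatorname{Im}M=(M-M^*)/(2i)$, and assume
$$\operatorname{Re}M\ge\Lambda^{-1}I,\qquad \|M\|_{C^\alpha}\le\Lambda. \tag{2}$$
For $\omega>0$, the medium is *passive* if $\operatorname{Im}M\le0$. This includes all lossless media, where $M=M^*$, as well as conducting media.

### 1.2 Previous results

Alberti [1, Theorem 1] proved
$$\|u\|_{C^\alpha}\le C(\Omega,\Lambda,\omega)\big(\|u\|_2+\|f\|_{C^\alpha}\big)$$
for $\partial\Omega\in C^{1,1}$, $\Gamma=\emptyset$ and $\alpha\le\frac12$. He also treated bianisotropic media. Yu and Tsering-xiao [19] extended the range to $0<\alpha<1$, for real coefficients and $C^{1,1}$ domains.

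At fixed frequency, Shen and Song [16] obtained $L^p$ and $L^\infty$ bounds for coercive Maxwell-type systems on $C^{1,\alpha}$ domains. Sil [17] and Kumar and Sil [11] obtained Schauder and BMO estimates for systems of differential forms. These results do not determine the growth of the constant in $\omega$.

Frequency-explicit results are known under other hypotheses. They include $L^2$ bounds for monotone coefficients [3] and analytic regularity for piecewise analytic coefficients [12].

The closest sharp result is scalar. Koch, Smith and Tataru [10] considered self-adjoint second-order operators with $C^\alpha$ coefficients on compact $n$-manifolds without boundary. They proved the optimal $L^2\to L^\infty$ bound $\omega^{(n-\alpha)/2}$ for spectral clusters.

That theorem does not apply to (1). For unrelated tensors $\varepsilon$ and $\mu$, the system has no scalar principal part, and its characteristics can have variable multiplicity. Moreover, the doubling used for scalar boundary problems [18] produces discontinuous coefficients here.

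### 1.3 New results

**Theorem 1.** *Assume (2), let $f\in C^\alpha$ and $\omega\in\mathbb C\setminus\{0\}$, and let $u$ solve (1). Then $u\in C^\alpha$, and the following hold with $C=C(\Omega,\Gamma,\alpha,\Lambda)$.*

*(a) With $\lambda=\max(1,|\omega|)$,*
$$\|u\|_{\alpha,\lambda}\le C\big(\lambda^{3/2}\|u\|_2+|\omega|^{-1}\|f\|_{\alpha,\lambda}\big).$$

*(b) If $\omega\ge1$ and the medium is passive, then*
$$\|u\|_{\alpha,\omega}\le C\Big(\omega^{\frac{3-\alpha}2}\|u\|_2+\omega^{\frac{1+\alpha}2}\|f\|_2+\omega^{-1}\|f\|_{\alpha,\omega}\Big). \tag{3}$$

The constant depends on $M$ only through $\Lambda$, so $M$ may depend on $\omega$.

**Theorem 2 (optimality).** *Let $\Gamma=\emptyset$.*

*(i) For every $\Omega$ there is a fixed medium $M=\operatorname{diag}(\varepsilon I,I)$, with $\varepsilon$ real, scalar and arbitrarily close to $1$ in $C^\alpha$, for which (1) has solutions $(u_j,f_j,\omega_j)$ with $\omega_j\to\infty$ and*
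$$\|u_j\|_\infty\ge c,\qquad [u_j]_\alpha\ge c\,\omega_j^\alpha,\qquad \|u_j\|_2\le C\omega_j^{-\frac{3-\alpha}2},\qquad \|f_j\|_{C^\alpha}=O(\omega_j^{-N})\ \text{ for all }N.$$
*If $\Omega$ is the unit ball and $\varepsilon$ may depend on $j$, one can take $f_j=0$.*

*(ii) Even for $M=I$, neither of the factors $\omega^{(1+\alpha)/2}$ and $\omega^{-1}$ in (3) can be replaced by a function of smaller order, the other two factors being kept.*

*(iii) In the unit ball there is a fixed non-passive bianisotropic $M$ satisfying (2) for which (3) fails with $f=0$.*

*(iv) Let $\Omega$ be merely a bounded $C^1$ domain, let $M=I$, and fix $\omega\neq0$. If every solution of (1) with $f\in C^\alpha$ belongs to $C^\alpha$, then $\partial\Omega$ is $C^{1,\alpha}$.*

Theorem 1(a) contains the joint Hölder regularity theorems of [1] and [19]. It lowers the boundary regularity to the optimal class and allows interfaces. Its proof combines Alberti's Helmholtz argument with a change of variables and known transmission estimates.

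The main contribution is Theorem 1(b), together with its optimality. To my knowledge it is new even in the interior, for general real symmetric $\varepsilon$ and $\mu$. I do not claim that the exponent $3/2$ in (a) is optimal for non-passive media.

The gain $\omega^{-\alpha/2}$ comes from a non-concentration estimate, proved in Section 2. Its length scale $\omega^{\alpha-1}$ is that of [10]. The proof uses a discrete Rellich identity for the resolvents of the generator of dilations, in the spirit of Mourre's method [14] and its dissipative version [15]. It needs no diagonalisation of the system, and it uses regularity of $M$ only along rays. This last feature is what allows boundaries and interfaces.

Throughout, $\nabla$, $\operatorname{div}$, $\operatorname{curl}$, and dot and cross products with a vector act separately on the two members of a pair. Inner products are linear in the first variable. For a scalar function $\chi$,
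$$L(\chi u)=\chi Lu-i\sigma(\nabla\chi)u,\qquad \sigma(a)(E,H)=(a\times H,\,-a\times E). \tag{4}$$
The matrix $\sigma(a)$ is real and symmetric for $a\in\mathbb R^3$.

## 2. Non-concentration of energy

**Proposition 3.** *Let $\omega\ge1$ and $\omega^{-1}\le r\le\rho\le\omega^{\alpha-1}$. Let $M$ be a Borel matrix function on $B_\rho(y)$ with $|M|\le\Lambda$, $\operatorname{Re}M\ge\Lambda^{-1}I$ and $\operatorname{Im}M\le0$. Suppose that*
$$|M(y+s\theta)-M(y+t\theta)|\le\Lambda|s-t|^\alpha\qquad(|\theta|=1,\ 0<s,t<\rho). \tag{5}$$
*If $u,f\in L^2(B_\rho(y))$ and $Lu=\omega Mu+f$, then*
$$\|u\|_{L^2(B_r(y))}\le C(\alpha,\Lambda)\Big(\frac r\rho\Big)^{1/2}\Big(\|u\|_{L^2(B_\rho(y))}+\rho\|f\|_{L^2(B_\rho(y))}\Big).$$

In the proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^3;\mathbb C^6)$. All constants depend only on $\alpha$ and $\Lambda$.

### Step 0. Normalisation

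Rescale $B_\rho(y)$ to $B_1(0)$. The frequency becomes $k=\rho\omega\ge1$, and the source is multiplied by $\rho$. Since $\rho\le\omega^{\alpha-1}$, the constant in (5) becomes
$$\Lambda\rho^\alpha\le\kappa:=\Lambda k^{\alpha-1}.$$
Extend $M$ outside $B_1$ by its limit along each ray. The function $s\mapsto\min(e^s,1)$ is $1$-Lipschitz, so
$$|M(e^tx)-M(x)|\le\kappa|t|^\alpha\qquad(x\ne0,\ t\in\mathbb R). \tag{6}$$
Write $M=P-iW$ with $P\ge\Lambda^{-1}I$ and $W\ge0$ Hermitian. Both $P$ and $W$ satisfy (6).

Let $v=\chi u$, where $\chi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. By (4),
$$Lv=kMv+g\quad\text{in }\mathbb R^3, \tag{7}$$
with $\|v\|+\|g\|\le C(\|u\|_{L^2(B_1)}+\|f\|_{L^2(B_1)})$. We may assume $v\neq0$ and normalise so that $\|v\|,\|g\|\le1$. The proposition is trivial for rescaled radii larger than $1/2$, so it suffices to prove
$$\|v\|_{L^2(B_r)}\le C\sqrt r\qquad(1/k\le r\le1). \tag{8}$$

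The operator $L$ is symmetric on $H(\operatorname{curl},\mathbb R^3)^2$, so $\langle Lv,v\rangle$ is real. With $S=W^{1/2}$, equation (7) therefore gives
$$\|Sv\|^2=k^{-1}\operatorname{Im}\langle g,v\rangle\le 1/k. \tag{9}$$

### Step 1. Dilations and commutators

The operators $U_tz(x)=e^{3t/2}z(e^tx)$ form a unitary group with skew-adjoint generator $D=x\cdot\nabla+\frac32$. For integers $n\ge1$, set
$$T_n=(n+D)^{-1}=\int_0^\infty e^{-nt}U_{-t}\,dt .$$
By the spectral theorem,
$$\|T_n\|\le 1/n,\qquad \|T_n^*z\|=\|T_nz\|,\qquad \|T_{n+1}z\|\le\|T_nz\|.$$
Since $LU_{-t}=e^{-t}U_{-t}L$, we have the key relation
$$LT_nv=T_{n+1}Lv. \tag{10}$$

Define
$$b_n=\|T_nv\|>0,\qquad K=\sup_{n\ge1}n\,b_n^2\le1 .$$
Steps 2–4 will show that $K\le C/k$.

Call a bounded matrix function $A$ *regular* if $t\mapsto A(e^t\cdot)$ is $C^1$ with values in $L^\infty$. Let $A'$ be its derivative at $t=0$. Multiplication by a regular $A$ preserves the domain of $D$, and $[D,A]=A'$. Hence
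$$[T_n,A]=-T_nA'T_n,\qquad [T_n^*,A]=T_n^*A'T_n^*. \tag{11}$$
In particular,
$$\|T_nAv\|\le\big(\|A\|_\infty+n^{-1}\|A'\|_\infty\big)b_n. \tag{12}$$

Suppose now only that $A$ is bounded and $|A(e^tx)-A(x)|\le a|t|^\beta$, with $0<\beta<1$. For $h>0$, the average
$$A_h(x)=\frac1h\int_0^hA(e^tx)\,dt$$
is regular, with $A_h'=(A(e^h\cdot)-A)/h$. Thus
$$\|A-A_h\|_\infty\le ah^\beta,\qquad \|A_h'\|_\infty\le ah^{\beta-1}. \tag{13}$$

Let $A$ satisfy (6), and let $T$ be $T_n$ or $T_n^*$. Splitting $A=A_h+(A-A_h)$ and using (11) gives
$$|\langle[T,A]v,v\rangle|\le\kappa h^{\alpha-1}b_n^2+2\kappa h^\alpha b_n.$$
The choice $h=b_n$ yields
$$|\langle[T,A]v,v\rangle|\le3\kappa\, b_n^{1+\alpha}. \tag{14}$$

### Step 2. A discrete Rellich identity

Put $a_n=\operatorname{Re}\langle PT_nv,v\rangle$, so that $|a_n|\le\Lambda/n$. For $z=T_nv$ we have $v=(n+D)z$. Skew-adjointness of $D$ gives
$$\operatorname{Re}\langle P_hz,v\rangle=n\langle P_hz,z\rangle-\tfrac12\langle P_h'z,z\rangle .$$
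Using $P_h\ge\Lambda^{-1}I$ and (13) with $h=b_n$, we obtain
$$a_n\ge\Lambda^{-1}n\,b_n^2-2\kappa\, b_n^{1+\alpha}. \tag{15}$$

By (10) and the symmetry of $L$, we have $\langle T_{n+1}Lv,v\rangle=\langle T_nv,Lv\rangle$. Inserting (7) gives
$$\big|\langle T_{n+1}Mv,v\rangle-\langle M^*T_nv,v\rangle\big|=\frac1k\big|\langle T_nv,g\rangle-\langle g,T_{n+1}^*v\rangle\big|\le\frac{2b_n}k .$$
Set $\delta_n=b_n/k+\kappa b_n^{1+\alpha}$. Commute $T_{n+1}$ with $M$ using (14), and take real parts:
$$a_{n+1}-a_n+\operatorname{Im}\langle WT_{n+1}v,v\rangle+\operatorname{Im}\langle WT_nv,v\rangle=O(\delta_n).$$
With $Y_n=(T_n-T_n^*)/(2i)$, we have
$$\operatorname{Im}\langle WT_nv,v\rangle=\langle WY_nv,v\rangle-\tfrac1{2i}\langle[T_n^*,W]v,v\rangle .$$
Applying (14) once more, we conclude that
$$a_n-a_{n+1}=\langle W(Y_n+Y_{n+1})v,v\rangle+O(\delta_n). \tag{16}$$

### Step 3. The absorption term

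This step is not needed for lossless media. Let $Q=\sum_{n\in\mathcal I}Y_n$, where $\mathcal I$ is any finite set of positive integers. We claim that, uniformly in $\mathcal I$,
$$|\langle WQv,v\rangle|\le C\big(1/k+\sqrt{K/k}\big). \tag{17}$$

In the spectral representation $D=i\tau$, the operator $Y_n$ is multiplication by $-\tau/(n^2+\tau^2)$. Hence $\|Q\|\le\pi/2$.

For an integer $\ell\ge1$, split $Q=Q_{\le\ell}+Q_{>\ell}$ according to whether $n\le\ell$ or $n>\ell$. The multiplier of $Q_{\le\ell}$ has modulus at most
$$\min(\pi/2,\ \ell/|\tau|)\le C\ell/|\ell+i\tau|.$$
Therefore $\|Q_{\le\ell}z\|\le C\ell\|T_\ell z\|$ for all $z$. For regular $A$, this and (12) give
$$\|[A,Q_{\le\ell}]v\|\le C\big(\ell\|A\|_\infty+\|A'\|_\infty\big)b_\ell .$$
By (11),
$$\|[A,Q_{>\ell}]v\|\le\|A'\|_\infty\sum_{n>\ell}b_n/n.$$
Since $b_n\le\sqrt{K/n}$, these two bounds imply
$$\|[A,Q]v\|\le C\big(\ell\|A\|_\infty+\|A'\|_\infty\big)\sqrt{K/\ell}. \tag{18}$$

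Operator monotonicity of the square root gives $|W_1^{1/2}-W_2^{1/2}|\le|W_1-W_2|^{1/2}$ for nonnegative matrices. So (13) applies to $S$ with $a=\sqrt\kappa$ and $\beta=\alpha/2$. Choose $m\geq 0$ with $2^m\le k<2^{m+1}$, and decompose
$$S=S_1+\sum_{j=1}^m\big(S_{2^{-j}}-S_{2^{1-j}}\big)+\big(S-S_{2^{-m}}\big).$$
Apply (18) to $S_1$ with $\ell=1$, and to the $j$-th summand with $\ell=2^j$. For the last term, use $\|Q\|\le\pi/2$. Since $\alpha<1$ and $\kappa=\Lambda k^{\alpha-1}$, this gives
$$\|[S,Q]v\|\le C\sqrt K\Big(1+\sqrt\kappa\sum_{j=1}^m2^{j(1-\alpha)/2}\Big)+C\sqrt\kappa\,k^{-\alpha/2}\le C\big(\sqrt K+k^{-1/2}\big).$$
Finally,
$$\langle WQv,v\rangle=\langle QSv,Sv\rangle+\langle[S,Q]v,Sv\rangle ,$$
so (17) follows from (9).

### Step 4. The bound on $K$

Let $N=\lceil k\rceil$ and $X=kK$. From $b_n\le\sqrt{K/n}$ and $\alpha<1$,
$$k\sum_{n=1}^N\delta_n\le C\Big(\sqrt{kK}+k\kappa\,K^{\frac{1+\alpha}2}k^{\frac{1-\alpha}2}\Big)\le C\Big(X^{\frac12}+X^{\frac{1+\alpha}2}\Big).$$
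For $m\le N$, sum (16) over $m\le n<N$. Using (15), (17) and $|a_N|\le\Lambda/k$, we get
$$k\,m\,b_m^2\le C\Big(1+X^{\frac12}+X^{\frac{1+\alpha}2}\Big).$$
For $m>N$ we simply have $k\,m\,b_m^2\le k/m\le1$. Taking the supremum over $m$ gives
$$X\le C\big(1+X^{1/2}+X^{(1+\alpha)/2}\big).$$
Since $X$ is finite and both exponents are less than $1$, we conclude that $X\le C$. That is,
$$b_n\le C(nk)^{-1/2}\qquad(n\ge1). \tag{19}$$

### Step 5. Return to physical space

Fix $r\in[1/k,1]$. Let $n=\lceil kr\rceil$, so that $kr\le n\le2kr$, and put $z=T_nv$.

Apply (12) to $M_{1/k}$ and (13) to the remainder $M-M_{1/k}$. This gives $\|T_nMv\|\le Cb_n+C/(nk)$. By (7) and (10),
$$\|\operatorname{curl}z\|=\|T_{n+1}(kMv+g)\|\le C(kb_n+1/n).$$
The vector identity $\nabla(x\cdot z)=z+(x\cdot\nabla)z+x\times\operatorname{curl}z$ turns $v=(n+D)z$ into
$$v=\nabla p+w,\qquad p=x\cdot z,\qquad w=\big(n+\tfrac12\big)z-x\times\operatorname{curl}z .$$
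In particular $p\in H^1_{\rm loc}(\mathbb R^3;\mathbb C^2)$. By (19),
$$r^{-1}\|p\|_{L^2(B_{2r})}+\|w\|_{L^2(B_{2r})}\le C(nb_n+1/k)\le C\sqrt r .$$

Taking the divergence of (7) gives
$$\operatorname{div}(M\nabla p)=-\operatorname{div}(Mw+g/k).$$
Test this with $\phi^2p$, where $\phi$ is a cutoff between $B_r$ and $B_{2r}$, and use $\operatorname{Re}M\ge\Lambda^{-1}I$. We obtain Caccioppoli's inequality
$$\|\nabla p\|_{L^2(B_r)}\le C\big(r^{-1}\|p\|_{L^2(B_{2r})}+\|w\|_{L^2(B_{2r})}+1/k\big)\le C\sqrt r .$$
This proves (8), and hence Proposition 3. ∎

## 3. Regularity below the wavelength

Let $\Pi$ be a plane and $B$ a ball. We write $[g]_{\alpha;B}$ for the largest Hölder seminorm of $g$ on the components of $B\setminus\Pi$. Suppose that
$$\operatorname{Re}M\ge\Lambda^{-1}I,\qquad \|M\|_{L^\infty(B)}+[M]_{\alpha;B}\le\Lambda. \tag{20}$$

We use two known interior estimates for strongly elliptic systems with a flat interface. Let (20) hold in $B_t$, let $0<s<t\le1$, and let $q\in H^1(B_t;\mathbb C^2)$ solve $\operatorname{div}(M\nabla q)=\operatorname{div}h$. Then
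$$\|\nabla q\|_{L^p(B_s)}\le C\big(\|\nabla q\|_{L^2(B_t)}+\|h\|_{L^p(B_t)}\big)\qquad(2\le p<\infty), \tag{21}$$
$$\|\nabla q\|_{L^\infty(B_s)}+[\nabla q]_{\alpha;B_s}\le C\big(\|\nabla q\|_{L^2(B_t)}+\|h\|_{L^\infty(B_t)}+[h]_{\alpha;B_t}\big). \tag{22}$$
In each case the left side is finite whenever the right side is. The constants depend only on $\alpha,\Lambda,s,t,p$, and not on $\Pi$.

These are special cases of the $W^{1,p}$ estimates of Dong and Kim [6] and the Schauder estimates of Dong [5], which allow coefficients that are merely measurable in one direction. Complex systems are covered by separating real and imaginary parts.

The next lemma is a local version of Alberti's argument [1], with one further iteration as in [19].

**Lemma 4.** *Let (20) hold in a ball $B_r$, where $r\le1$ and $0<|\omega|r\le1$. If $u\in L^2(B_r)$ solves $Lu=\omega Mu+f$, then*
$$\|u\|_{L^\infty(B_{r/2})}+r^\alpha[u]_{\alpha;B_{r/2}}\le C\Big(r^{-3/2}\|u\|_{L^2(B_r)}+|\omega|^{-1}\big(\|f\|_{L^\infty(B_r)}+r^\alpha[f]_{\alpha;B_r}\big)\Big),$$
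*with $C=C(\alpha,\Lambda)$.*

*Proof.* Put $F=f/\omega$ and rescale to $r=1$. Then
$$|\operatorname{curl}u|\le\Lambda|u|+|F|,\qquad \operatorname{div}(Mu+F)=0 .$$
Given $\frac12\le s<s'<t\le1$, choose $\chi\in C_c^\infty(B_t)$ equal to $1$ on $B_{s'}$. Set
$$w=\operatorname{curl}\Big(\frac1{4\pi|x|}*\operatorname{curl}(\chi u)\Big).$$
Then $\operatorname{curl}w=\operatorname{curl}(\chi u)$. The Calderón–Zygmund inequality gives
$$\|w\|_{W^{1,p}(B_1)}\le C\big(\|u\|_{L^p(B_t)}+\|F\|_\infty\big)\qquad(2\le p<\infty).$$
In $B_{s'}$ we can write $u=w+\nabla q$ with $q\in H^1$, and
$$\operatorname{div}(M\nabla q)=-\operatorname{div}(Mw+F).$$

Let $p_0=3/(1-\alpha)$. We use this construction three times, on balls shrinking from $B_1$ to $B_{1/2}$.

1. With $p=2$, we get $w\in L^6$. Hence $u\in L^6$ by (21).
2. With $p=6$, we get $w\in L^\infty$. Hence $u\in L^{p_0}$ by (21).
3. With $p=p_0$, we get $w\in C^{0,\alpha}$. Then (22) gives the stated bound. ∎

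## 4. Proof of Theorem 1

### 4.1 Reduction to a flat interface

Near each point of $\overline\Omega$, choose a chart $\Psi$ defined on a ball $B=B_{2\rho_0}(0)$ with $\rho_0\le1$. We take $\Psi$ to be a map
$$(x',x_3)\mapsto(x',x_3+\varphi(x')),\qquad \varphi\in C^{1,\alpha},$$
followed by an orientation-preserving rigid motion. Thus $\det D\Psi=1$. With $\Pi=\{x_3=0\}$, we arrange that one of the following holds:

- $\Psi(B)\subset\Omega\setminus\Gamma$;
- $\Psi(B)\subset\Omega$ and $\Psi^{-1}(\Gamma)=B\cap\Pi$;
- $\Psi(B)\cap\Gamma=\emptyset$ and $\Psi^{-1}(\Omega)=B\cap\{x_3>0\}$.

The covariant change of variables for $H(\operatorname{curl})$ fields reads
$$\operatorname{curl}(D\Psi^T\,V\circ\Psi)=D\Psi^{-1}(\operatorname{curl}V)\circ\Psi .$$
It requires only $\Psi\in C^1$, and it preserves vanishing tangential traces [13, §3.9]. Put $\mathcal J=\operatorname{diag}(D\Psi,D\Psi)$ and
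$$\tilde u=\mathcal J^T(u\circ\Psi),\qquad \tilde M=\mathcal J^{-1}(M\circ\Psi)\mathcal J^{-T},\qquad \tilde f=\mathcal J^{-1}(f\circ\Psi).$$
Then $L\tilde u=\omega\tilde M\tilde u+\tilde f$.

In a boundary chart, let $O=\operatorname{diag}(1,1,-1)$ and $\mathcal R=\operatorname{diag}(-O,O)$. For $x_3<0$ define
$$\tilde u(x)=\mathcal R\tilde u(Ox),\qquad \tilde M(x)=\mathcal R\tilde M(Ox)\mathcal R,\qquad \tilde f(x)=\mathcal R\tilde f(Ox).$$
Since $\operatorname{curl}(OV(Ox))=-O(\operatorname{curl}V)(Ox)$, the equation holds for $x_3<0$. The two tangential traces of $\tilde E$ on $\Pi$ vanish, and those of $\tilde H$ agree. Hence the equation holds in all of $B$.

Both operations change $M$ by real congruences. They therefore preserve passivity, and $\tilde M$ satisfies (20) with a larger $\Lambda$. On $\Pi$ we define $\tilde M$ by its limit from above.

Multiplication by a $C^\alpha$ matrix and composition with a bi-Lipschitz map are bounded for $\|\cdot\|_{\alpha,\lambda}$, uniformly in $\lambda\ge1$. Finitely many sets $\Psi(B_{\rho_0})$ cover $\overline\Omega$. Two sufficiently close points of one component of $\Omega\setminus\Gamma$ lie in a common such set. They also lie on the same side of the interface, by the Jordan–Brouwer theorem. Distant pairs of points are controlled by the supremum norm.

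It therefore suffices to prove (a) and (b) for the model problem in $B$. The left sides are taken over $B_{\rho_0}$, the right sides over $B$, and seminorms are understood as in Section 3. We drop the tildes.

### 4.2 Part (a)

Apply Lemma 4 on $B_r(x_0)$ with $r=\rho_0/\lambda$, for every $x_0\in B_{\rho_0}$. This bounds the supremum norm, and the Hölder quotients of points at distance less than $r/2$. The remaining quotients are at most $C\lambda^\alpha\|u\|_{L^\infty(B_{\rho_0})}$. This proves (a).

### 4.3 Part (b)

Put $r=1/\omega$ and $R=\omega^{\alpha-1}$. For bounded $\omega$, (b) follows from (a). We may therefore assume $2r\le R\le\rho_0$. Let
$$\mathcal N=\|u\|_{L^2(B)}+R\|f\|_{L^2(B)} .$$
We claim that
$$\|u\|_{L^2(B_r(x_0))}\le C(r/R)^{1/2}\mathcal N=C\omega^{-\alpha/2}\mathcal N\qquad(x_0\in B_{\rho_0}). \tag{23}$$

Condition (5) holds on every ball in $B$ that is disjoint from $\Pi$. It also holds on every ball in $B$ centred on $\Pi$, because a ray from such a centre never crosses $\Pi$. Let $y$ be the projection of $x_0$ onto $\Pi$, and let $d=|x_0-y|$.

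*Case $d\ge R/2$.* Apply Proposition 3 at $x_0$ with radii $r$ and $R/2$.

*Case $d<r$.* Here $B_r(x_0)\subset B_{2r}(y)$. Apply Proposition 3 at $y$ with radii $2r$ and $R$.

*Case $r\le d<R/2$.* Apply Proposition 3 first at $x_0$ with radii $r$ and $d$, and then at $y$ with radii $2d$ and $R$:
$$\|u\|_{L^2(B_r(x_0))}\le C\Big(\frac rd\Big)^{1/2}\Big(\|u\|_{L^2(B_{2d}(y))}+d\|f\|_{L^2(B)}\Big)\le C\Big(\frac rd\Big)^{1/2}\Big(\frac dR\Big)^{1/2}\mathcal N .$$

This proves (23). Consequently,
$$r^{-3/2}\|u\|_{L^2(B_r(x_0))}\le C\Big(\omega^{\frac{3-\alpha}2}\|u\|_{L^2(B)}+\omega^{\frac{1+\alpha}2}\|f\|_{L^2(B)}\Big).$$
Insert this into Lemma 4 and conclude as in part (a). ∎

### 4.4 Spectral clusters

The source terms in (3) give a Maxwell analogue of the $L^\infty$ cluster bound of [10], valid up to boundaries and interfaces.

**Corollary 5.** *Let $M=M^*$ satisfy (2). Let $u_j$ be solutions of (1) with $f=0$ and frequencies $\omega_j\in[\omega,\omega+\omega^{1-\alpha}]$, orthonormal for the inner product $\langle M\cdot,\cdot\rangle$. If $\omega\ge\omega_0(\Omega,\Gamma,\alpha,\Lambda)$, then*
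$$\sum_j|u_j(x)|^2\le C\omega^{3-\alpha}\qquad(x\in\Omega\setminus\Gamma).$$

*Proof.* It suffices to treat a finite family. Let $V$ be its span, with norm $\|u\|_M=\langle Mu,u\rangle^{1/2}$. Let $A<\infty$ be the best constant in the inequality $\|u\|_{\alpha,\omega}\le A\|u\|_M$ on $V$.

For $u\in V$ we have $Lu=\omega Mu+Mw$, where $w\in V$ and $\|w\|_M\le\omega^{1-\alpha}\|u\|_M$. Then (3) gives
$$A\le C\omega^{(3-\alpha)/2}+C\omega^{-\alpha}A.$$
Hence $A\le C\omega^{(3-\alpha)/2}$ for large $\omega$. Evaluating each of the six components at $x$ and using duality gives $\sum_j|u_j(x)|^2\le6A^2$. ∎

## 5. Proof of Theorem 2

### 5.1 A localised spherical wave

We use a resonant radial grating. This is a Maxwell version of the scalar localisation examples of Castro and Zuazua [2] and of [10].

Let $\psi(s)=\frac{\sin s}s-\cos s$. This function is even and entire, and all its derivatives are bounded on $\mathbb R$. It has arbitrarily large zeros and satisfies
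$$\psi''+(1-2s^{-2})\psi=0,\qquad \psi(s)=s^2/3+O(s^4)\ \text{ as }s\to0.$$
Put $\Theta(s)=\int_0^s\psi^2$. Then $\Theta$ vanishes to fifth order at $0$, and $\Theta(s)=s/2+O(1)$ for $s\ge0$.

For $0\le\eta\le1$, let $\phi_\eta=\psi e^{-\eta\Theta}$. Differentiation gives
$$\phi_\eta''-2s^{-2}\phi_\eta=-(1+V_\eta)\phi_\eta,\qquad V_\eta=4\eta\psi\psi'-\eta^2\psi^4,\qquad |V_\eta|+|V_\eta'|\le C\eta .$$
Define
$$\mathcal E_\eta(x)=\frac{\phi_\eta(|x|)}{|x|^2}\,e_3\times x,\qquad \mathcal U_\eta=(\mathcal E_\eta,\ i\operatorname{curl}\mathcal E_\eta).$$
The field $\mathcal E_\eta$ is $C^4$ and divergence free. With $s=|x|$,
$$\Delta\mathcal E_\eta=s^{-2}\big(\phi_\eta''-2s^{-2}\phi_\eta\big)\,e_3\times x.$$
Hence
$$L\,\mathcal U_\eta=\operatorname{diag}\big((1+V_\eta(|x|))I,\ I\big)\,\mathcal U_\eta. \tag{24}$$
Uniformly in $\eta$, we have
$$|\mathcal U_\eta(0)|=\tfrac23,\qquad |\mathcal U_\eta(x)|+|\nabla\mathcal U_\eta(x)|\le\frac{Ce^{-\eta|x|/2}}{1+|x|}. \tag{25}$$
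In particular, there is a fixed point $x_*$ with $|\mathcal U_\eta(x_*)|\le\frac13$ for all $\eta$.

Below, $\chi\in C_c^\infty(B_1)$ is a fixed real cutoff equal to $1$ on $B_{1/2}$.

### 5.2 Proof of (i)

Choose disjoint balls $B_{2\rho_j}(x_j)\subset\Omega$ with $1\ge\rho_j\to0$. Define $\omega_j$ by $\rho_j=\omega_j^{-(1-\alpha)/2}$. Let $\eta_j=\delta\omega_j^{-\alpha}$, with $\delta>0$ small. Set
$$\varepsilon(x)=1+\sum_j\chi\Big(\frac{x-x_j}{2\rho_j}\Big)V_{\eta_j}(\omega_j|x-x_j|),\qquad u_j(x)=\chi\Big(\frac{x-x_j}{\rho_j}\Big)\,\mathcal U_{\eta_j}\big(\omega_j(x-x_j)\big).$$

The $j$-th summand of $\varepsilon$ is bounded by $C\delta\omega_j^{-\alpha}$ and has Lipschitz constant at most $C\delta\omega_j^{1-\alpha}$. Its $C^\alpha$ norm is therefore at most $C\delta$. The supports are disjoint, so $\|\varepsilon-1\|_{C^\alpha}\le C\delta$.

Evaluating $u_j$ at $x_j$ and at $x_j+x_*/\omega_j$ shows that $\|u_j\|_\infty\ge\frac23$ and $[u_j]_\alpha\ge c\,\omega_j^\alpha$ for large $j$. By (25),
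$$\|u_j\|_2^2\le C\omega_j^{-3}\eta_j^{-1}=C\delta^{-1}\omega_j^{\alpha-3}.$$
By (4) and (24), the source $f_j=Lu_j-\omega_jMu_j$ is supported where $|x-x_j|\ge\rho_j/2$. Hence (25) gives
$$\|f_j\|_{C^1}\le C\omega_j^2\exp\big(-\tfrac\delta4\,\omega_j^{(1-\alpha)/2}\big).$$

For the last assertion, let $\omega_j$ run through the large zeros of $\psi$. Take $\varepsilon_j=1+V_{\eta_j}(\omega_j|x|)$ and $u_j=\mathcal U_{\eta_j}(\omega_jx)$, again with $\eta_j=\delta\omega_j^{-\alpha}$. The electric field vanishes on the unit sphere, $f_j=0$, and the same bounds hold. ∎

### 5.3 Proof of (ii)

Assume $0\in\Omega$ and fix $\delta>0$. For large $\omega$, let $\rho=\delta\omega^{\alpha-1}$ and $u=\chi(x/\rho)\,\mathcal U_0(\omega x)$. By (4) and (25), $\|u\|_\infty\ge\frac23$ and
$$\|u\|_2\le C\omega^{-1}\rho^{1/2},\qquad \|f\|_2\le C\omega^{-1}\rho^{-1/2},\qquad \|f\|_{\alpha,\omega}\le C/\rho .$$
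The three terms on the right of (3) are thus at most $C\delta^{1/2}$, $C\delta^{-1/2}$ and $C\delta^{-1}\omega^{-\alpha}$.

Suppose the second factor could be replaced by $o(\omega^{(1+\alpha)/2})$. Letting $\omega\to\infty$ would give $\frac23\le C\delta^{1/2}$, which is false for small $\delta$.

For the third factor, take $u=((\nabla\chi)(x/t),0)$ and $f=-\omega u$. As $t\to0$, the $L^2$ norms tend to zero while $\|u\|_\infty$ stays constant. Since $\|f\|_{\alpha,\omega}=\omega\|u\|_{\alpha,\omega}$, the coefficient of $\|f\|_{\alpha,\omega}$ must be at least $\omega^{-1}$. ∎

### 5.4 Proof of (iii)

We use an imaginary gauge transformation, as in [7]. Let $\Phi=|x|^{1+\alpha}$ and $M=I+i\sigma(\nabla\Phi)$. Then $M\in C^\alpha$ and $\operatorname{Re}M=I$.

If $\omega>0$ and $\psi(\omega)=0$, then by (4) the field $u=e^{-\omega\Phi}\,\mathcal U_0(\omega x)$ solves (1) in the unit ball with $f=0$. We have $|u(0)|=\frac23$, while
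$$\|u\|_2^2\le C\omega^{-2}\int_0^\infty e^{-2\omega s^{1+\alpha}}\,ds\le C\omega^{-2-\frac1{1+\alpha}} .$$
Since $2+\frac1{1+\alpha}>3-\alpha$, estimate (3) fails as $\omega\to\infty$. ∎

### 5.5 Proof of (iv)

Let $q\in H^1_0(\Omega)$ solve $-\Delta q=3$, so that $q>0$ in $\Omega$. Put $p=3/(1-\alpha)$. We use two known facts.

- On a bounded $C^1$ domain, $\Delta:W_0^{1,p}\to W^{-1,p}$ is an isomorphism for $1<p<\infty$ [8]. Hence $q\in W^{1,p}(\Omega)$.
- On a bounded Lipschitz domain, every divergence-free $L^p$ field is the sum of the curl of a $W^{1,p}$ field and a field in $C^\infty(\overline\Omega)$ [4, §4].

Apply the second fact to $\nabla q+x$. We obtain $\nabla q=\operatorname{curl}A+w$, with $A\in W^{1,p}\subset C^\alpha$ and $w\in C^\infty(\overline\Omega)$. Then $u=(\nabla q,\ i\omega A)$ solves (1) with $M=I$ and
$$f=(-\omega w,\ -i\omega^2A)\in C^\alpha .$$
By hypothesis, $\nabla q\in C^{0,\alpha}(\overline\Omega)$.

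Fix $y\in\partial\Omega$. Since $\partial\Omega$ is $C^1$, there are closed truncated circular cones in $\Omega\cup\{y\}$ with vertex $y$, axis $-\nu(y)$, and half-angle arbitrarily close to $\pi/2$. Each cone carries a positive homogeneous harmonic function that vanishes on its lateral boundary. Its degree $\gamma$ tends to $1$ as the half-angle tends to $\pi/2$; see, for example, [9, Ch. 2].

Choose the cone so that $\gamma<1+\alpha$. The function $q$ is superharmonic, and it has a positive minimum on the cap of the cone. The maximum principle therefore gives
$$q(y-t\nu(y))\ge ct^\gamma\qquad\text{for small }t>0.$$
If $\nabla q(y)$ were zero, we would have $q(y-t\nu(y))\le Ct^{1+\alpha}$, a contradiction.

Thus $\nabla q$ does not vanish on $\partial\Omega$. Since $q=0$ there, the normal $\nu=-\nabla q/|\nabla q|$ is $\alpha$-Hölder continuous. Hence $\partial\Omega$ is $C^{1,\alpha}$. ∎
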